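\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}_{\mathrm{pctf}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\Ncy}{N^{cy}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}

\numberwithin{equation}{section}
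\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[$K$-theory of toric varieties under a single dilation]
{The $K$-theory of toric varieties \\ under a single dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for a toric scheme over any $K$-regular ring, every sufficiently
large dilation is null-homotopic on the fiber of $K\to KH$. The bound is
explicit and depends only on the fan. Earlier results required an infinite
sequence of dilations. In characteristic~0 we prove Gubeladze's conjecture on
the structure of the nil-groups of affine monoid rings, and for normal monoids
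we find the best bound to within~$1$.
\end{abstract}

\subjclass[2020]{19D55, 19E08, 14M25}
\keywords{Toric variety, algebraic $K$-theory, monoid scheme, dilation,
cyclotomic spectrum}

\maketitle
\tableofcontents

\section*{Introduction}

A toric scheme $X$ has an endomorphism $\theta_c$ for each integer $c\ge1$, the
\emph{dilation}, which raises monomials to the $c$th power. Given a ring $R$,
let $\cN(X_R)$ be the homotopy fiber of the map $K(X_R)\to KH(X_R)$ from
nonconnective $K$-theory to homotopy $K$-theory. For singular $X$ this spectrum
is usually nontrivial, even when $R$ is a field. The \emph{Dilation theorem}
says that if $R$ is regular and $c_1,c_2,\dots$ are integers $\ge2$, then
\begin{equation}\label{eq:old}
\varinjlim\bigl(\pi_*\cN(X_R)\xrightarrow{\theta_{c_1}}\pi_*\cN(X_R)
\xrightarrow{\theta_{c_2}}\cdots\bigr)=0.
\end{equation}
Gubeladze conjectured this for affine $X$, and proved it when $R$ contains $\Q$
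\cite{Gu05,Gu08}. Corti\~nas, Haesemeyer, Walker and Weibel proved it for toric
varieties over fields of characteristic~0 in \cite{chww-toric}. In
\cite[Theorem 8.3]{chww-p} they proved it for regular rings containing a field,
with $X$ any partially cancellative torsionfree (pctf) monoid scheme.

The strongest form we know of is theirs as well \cite{chww-mixed}. It covers
all commutative regular rings, and the $K$-regular rings which are flat over a
commutative regular ring of finite dimension and satisfy a further condition at
its finite residue fields. (A ring $R$ is \emph{$K$-regular} if
$K_*(R)\cong K_*(R[t_1,\dots,t_j])$ for all $j$.)

In \eqref{eq:old}, the number of dilations needed may depend on the class to be
killed. Our main result is that one dilation kills all classes, in all degrees
and over all rings at once. It is proven as Theorem \ref{thm:main} below.

\begin{thm}[Uniform Dilation theorem]\label{intro:main}
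Let $X$ be a separated pctf monoid scheme of finite type. There is an integer
$c(X)$ such that
\[
\theta_c:\cN(X_R)\to\cN(X_R)
\]
is null-homotopic for every $c\ge c(X)$ and every $K$-regular ring $R$. If $X$
is the toric scheme of a fan $\Delta$ in $\R^n$, then every
$c>2n(n-1)\,w(\Delta)$ has this property.
\end{thm}

To define $w(\Delta)$, take for each nonzero cone of $\Delta$ the monoid of
lattice points of the dual cone, modulo its units. Then $w(\Delta)$ is the least
$w\ge1$ such that each of these monoids has a rational linear form which is
$\ge1$ on its nonzero elements and $\le w$ on the primitive generators of its
extremal rays. For the surfaces $xy=z^N$ the bound is sharp up to a factor
of~$2$ (Example \ref{ex:AN}). The ring $R$ need not be commutative, and
$K$-regularity is necessary even for \eqref{eq:old} (Corollary \ref{cor:final}).

Let $P$ be a \emph{positive affine monoid}: a finitely generated submonoid of a
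lattice, with no nonzero units. Put $\tK_i(R[P])=K_i(R[P])/K_i(R)$. In
\cite[Conjecture 3.1]{Gu14}, Gubeladze proposed a description of these groups in
characteristic~0 and verified it for $i=0$. He observed that it would give a
bound on $c$ depending on $R$, $P$ and $i$. We prove his conjecture in full
(Theorem \ref{thm:Gub}).

\begin{thm}\label{intro:Gub}
Let $R$ be a commutative regular ring containing $\Q$, let $P$ be a positive
affine monoid and let $i\ge0$. Then $\tK_i(R[P])$ is an $R[P]$-module, graded by
the nonzero elements of the seminormalization $P_\sn$, such that:
\begin{enumerate}
\item[(a)] every nonzero face $F$ of the cone $\R_+P$ has a relative interior
point $m_F\in P$ for which no weight in $m_F+F$ occurs;
\item[(b)] $\theta_c$ multiplies weights by $c$;
\item[(c)] $\theta_c(t^bx)=t^{cb}\theta_c(x)$ for each monomial $t^b$, $b\in P$;
\item[(d)] the module is generated in finitely many weights, and is finitely
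generated if $R$ is a number field.
\end{enumerate}
\end{thm}

In characteristic~0 we can also locate the best bound. For normal $P$, let
$h(P)$ be the least $h\ge1$ with the following property. For each nonzero
$m\in P$, if $s$ is the dimension of the smallest face containing $m$, then
$hm=a_0+a_1+\dots+a_s$ with all $a_j\in P$ and $a_1,\dots,a_s$ linearly
independent. The next result is Theorem \ref{thm:sharp}.

\begin{thm}\label{intro:sharp}
Let $P$ be a normal positive affine monoid and $R\ne0$ a commutative regular
$\Q$-algebra. Then $\theta_c$ is zero on $\tK_*(R[P])$ if $c>h(P)$, and is
nonzero if $c<h(P)$.
\end{thm}

We have not determined the best bound for rings that do not contain $\Q$.

Our proof of Theorem \ref{intro:main} starts, as \cite{chww-p} does, by using
the cyclotomic trace to pass to the cyclic bar construction $\Ncy$ and its
$cdh$-local replacement $\tOmega$. The space $\tOmega$ and its descent theorem
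are taken from that paper. Two obstacles then stand in the way of a uniform
bound. The comparison of $\Ncy$ with $\tOmega$ in \cite{chww-p} runs through an
infinite filtration, spending a dilation on each step. Moreover, a
null-homotopy is useful only if it respects the circle action and all the
Frobenius maps.

We avoid both obstacles by showing that every graded map of the relevant kind is
null. Let $\cF$ be the fiber of $\Sigma^\infty|\Ncy|\to\Sigma^\infty\tOmega$,
regarded as a sheaf on $X$. In weight $m$, the dimension of a stalk of $\cF$
grows at most linearly with $m$, while the connectivity of its local cohomology
grows at least linearly. A dilation multiplies weights by $c$, so for large $c$
the connectivity exceeds the dimension in every weight.

Several of the tools are familiar. Filtering by weight so that the layers become
homotopy orbits goes back to Hesselholt and Madsen \cite{HM}; our version is
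close to those in \cite{McC,Speirs}. The linear bound on $\Tor$ in Lemma
\ref{lem:tor} is a form of Serre's estimate for Poincar\'e series; compare the
bounds on rates in \cite{ERT}. In characteristic~0, the use of cyclic homology
to describe the nil-groups comes from \cite{chww-toric}, and decompositions of
$\tK_*(R[P])$ with Witt vector actions were obtained by Haesemeyer and Weibel
\cite{HW}.

The paper is organized as follows. Section \ref{sec:monoids} sets up weights and
sheaves on monoid schemes, and Section \ref{sec:bar} introduces $\cF$. The
dimension estimate is proven in Section \ref{sec:graded} and the connectivity
estimate in Section \ref{sec:local}. Section \ref{sec:vanish} combines them to
show that large dilations are null on $\cF$. The coefficient ring first appears
in Section \ref{sec:descent}, where $\cN(X_R)$ is expressed in terms of $\cF$.
Section \ref{sec:zero} treats characteristic~0, and Section \ref{sec:main}
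contains the main theorem.

\section{Monoids and weights}\label{sec:monoids}

We follow the terminology of \cite[\S1]{chww-p} and \cite{chww-monoid}. Monoids
are commutative and pointed. A monoid is \emph{pctf} if it is the quotient of a
cancellative torsionfree monoid by an ideal, and $\cM$ is the category of
separated monoid schemes of finite type with pctf stalks. Submonoids of a
lattice are an exception: they are unpointed and written additively. A spectrum
is \emph{$N$-connective} if its homotopy groups vanish below degree $N$.

\subsection{Presentations}
A nonzero finitely generated pctf monoid has the form $A=P/I$. Here $P$ is a
finitely generated submonoid of a lattice $M\cong\Z^n$, $I$ is a proper ideal of
$P$ (possibly empty), and $A$ consists of $P\setminus I$ and a basepoint. We do
not require $P$ to generate $M$, so we may and do assume that $n\ge2$.

Let $\sigma=\R_+P$. For $m\in\sigma$, write $F(m)$ for the smallest face
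containing $m$. For a face $G$, let $M_G$ be the group generated by $P\cap G$,
and let $A_G=(P+M_G)/(I+M_G)$ be the localization of $A$ at $P\cap G$. The
points of $\MSpec A$ correspond to the faces disjoint from $I$; for the other
faces $A_G=0$. The smallest face $G_0$ is a linear space, and $U=M_{G_0}$ is the
group of units of $A$. We put
\[
r=\dim G_0,\qquad d=\dim\sigma-r,\qquad \sigma_+=(\sigma\setminus G_0)\cap M.
\]

\begin{defn}\label{def:kappa}
If $d\ge1$, we choose the following data.
\begin{enumerate}
\item A homomorphism $\ell:M\to\Q$ with $\ell(U)=0$ and $\ell\ge1$ on
$\sigma_+$. We call $\ell(m)$ the \emph{level} of $m$.
\item Elements $e_1,\dots,e_s$ of $P\setminus U$, one in each face of dimension
$r+1$. We set $w=\max\ell(e_j)$. For a field $k$, the ideal $\fm$ of $k[A]$
spanned by the non-units is the radical of $(e_1,\dots,e_s)$.
\item A number $a\ge0$ such that, for every field $k$, the local cohomology
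$H^*_\fm(k[A])$ vanishes in all weights of level $>a$.
\end{enumerate}
We then set $\rho=dw+a$ and $\kappa(A)=(2n-2)\rho+a$. If $d=0$ we set $\ell=0$
and $\kappa(A)=0$.
\end{defn}

A number $a$ as in (3) exists. Indeed, $\Z[A]$ is a noetherian graded ring with
irrelevant ideal $\fm$, so its local cohomology vanishes in high levels. In each
weight the \v Cech complex on the $e_j$ is a finite complex of free abelian
groups, so it remains acyclic over every field. If $I$ is empty and
$P=\sigma\cap M$, we may take $a=0$ by \cite[\S6.3]{BH}.

\begin{defn}
A \emph{lattice presentation} of $X\in\cM$ consists of presentations
$\cA_x=P_x/I_x$ of its stalks, all in one lattice $M$, such that the restriction
maps are the localizations described above. We make the choices of Definition
\ref{def:kappa} separately at each point, and set
$\kappa(X)=\max_x\kappa(\cA_x)$.
\end{defn}

\begin{ex}\label{ex:toric}
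Every affine $X\in\cM$ has a lattice presentation. So does the toric scheme of a
fan $\Delta$ in $\R^n$, $n\ge2$. In that case we can choose $a=0$ and
$w\le w(\Delta)$ at each point, so that $\kappa(X)\le2n(n-1)w(\Delta)$.
\end{ex}

\subsection{Sheaves}
The space underlying $X\in\cM$ is finite, and each point $x$ has a smallest
neighborhood $V_x=\MSpec\cA_x$. A sheaf $\cG$ on $X$ with values in a stable
$\infty$-category is the same as a diagram $x\mapsto\cG_x$ on the poset $X$,
with an arrow $x\to y$ when $y\in V_x$. Its sections over an open set $V$ are
the finite limit $\cG(V)=\lim_{x\in V}\cG_x$. The \emph{local cohomology} of
$\cG$ at $x$ is
\[
\Gamma_x\cG=\fib\bigl(\cG_x\to\cG(V_x\setminus\{x\})\bigr).
\]
We need two standard facts.

\begin{lem}\label{lem:glue}
Let $\cG$ and $\cG'$ be sheaves on $X$.
\begin{enumerate}
\item If $\pi_0\map(\cG_x,\Gamma_x\cG')=0$ for all $x$, then every map
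$\cG\to\cG'$ is null.
\item A composite of $\dim X+1$ endomorphisms of $\cG$, each null on every
stalk, is null on $\cG(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be a closed point and $j$ the inclusion of its complement. The fiber of
$\cG'\to j_*j^*\cG'$ is the skyscraper sheaf at $x$ with stalk $\Gamma_x\cG'$.
This gives a fiber sequence
\[
\map(\cG_x,\Gamma_x\cG')\to\map(\cG,\cG')\to\map(j^*\cG,j^*\cG'),
\]
and (1) follows by induction on the number of points.

The skeleta of the nerve of $X$ give a natural filtration of $\cG(X)$ with
$\dim X+1$ layers, each a finite sum of shifts of stalks. An endomorphism which
is null on the layers maps each stage of the filtration into the preceding one,
up to homotopy. This proves (2).
\end{proof}

\section{The cyclic bar construction}\label{sec:bar}

Let $\T=\R/\Z$. The cyclic nerve $\Ncy(A)$ of a monoid is the pointed cyclic set
with $q$-simplices $A^{\wedge(q+1)}$, and $\Ncy(A,b)$ is the cyclic subset of
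simplices with product $b$. Edgewise subdivision gives natural homeomorphisms
\[
\delta_p:|\Ncy(A)|\xrightarrow{\cong}|\Ncy(A)|^{C_p},
\]
equivariant for $\T\cong\T/C_p$; see \cite[\S2]{BHM}. For pctf $A$ with
seminormalization $A_\sn$, the $\T$-space
\[
\tOmega_A=\bigvee_{b\in A_\sn}|\Ncy(A_\sn[1/b],b)|
\]
of \cite[Definition 4.1]{chww-p} is functorial in $A$ and receives a natural map
from $|\Ncy(A)|$. The maps $\delta_p$ are defined on $\tOmega_A$ too, and carry
the summand of $b$ into that of $b^p$.

If $Y$ is either space, the composites
$\Sigma^\infty Y\to(\Sigma^\infty Y)^{hC_p}\to(\Sigma^\infty Y)^{tC_p}$ induced
by $\delta_p$ make $\Sigma^\infty Y$ a cyclotomic spectrum in the sense of
Nikolaus and Scholze \cite{NS}.

\begin{defn}
We write $\cH(A)=\Sigma^\infty|\Ncy(A)|$, $\tH(A)=\Sigma^\infty\tOmega_A$ and
\[
\cF(A)=\fib\bigl(\cH(A)\to\tH(A)\bigr).
\]
Applied to the stalks of $X\in\cM$, these functors give sheaves of cyclotomic
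spectra, with global sections $\cH(X)$, $\tH(X)$ and $\cF(X)$.
\end{defn}

Now let $A=P/I$. The \emph{weight} of a simplex $(a_0,\dots,a_q)$ other than the
basepoint is the sum $a_0+\dots+a_q$, formed in $M$; it may lie in $I$. This
gives decompositions
\[
|\Ncy(A)|=\bigvee_{m\in M}Y_m(A),\qquad \tOmega_A=\bigvee_{m\in M}\tY_m(A).
\]
The seminormalization of $P$ consists of the $m\in\sigma$ with $m\in M_{F(m)}$
\cite[Chapter 2]{BG}. By \cite[Lemma 1.14]{chww-p}, $A_\sn$ is obtained from it
by collapsing those $m$ for which $F(m)$ meets $I$. Hence
\begin{equation}\label{eq:tY}
\tY_m(A)=\begin{cases}
|\Ncy(M_F,m)|_+&\text{if $m\in\sigma$, $F=F(m)$ misses $I$, and $m\in M_F$,}\\
*&\text{otherwise.}\end{cases}
\end{equation}
Here $\Ncy(L,m)$, for a submonoid $L$ of $M$, is the unpointed cyclic set of
tuples in $L$ with sum $m$. The map $\delta_p$ identifies $Y_{m/p}$ with
$Y_m^{C_p}$ and $\tY_{m/p}$ with $\tY_m^{C_p}$, where a term indexed by
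$m/p\notin M$ is a point.

\begin{lem}\label{lem:support}
The weight $m$ summand $\cF(A)_m$ vanishes unless $m\in\sigma_+$.
\end{lem}

\begin{proof}
If $m\notin\sigma$, both $Y_m$ and $\tY_m$ are points. If $m\in G_0$, both are
$|\Ncy(U,m)|_+$ when $m\in U$, and are points otherwise.
\end{proof}

Two $\T$-spaces will be called \emph{finitely equivalent} if they are joined by
equivariant maps which are weak equivalences on the fixed points of all finite
subgroups.

\begin{ex}\label{ex:torus}
If $L$ is a lattice and $u\in L$, then $|\Ncy(L,u)|$ is finitely equivalent to
the torus $L\otimes\R/\Z$, with $t\in\T$ acting as translation by $tu$. See
\cite[Proposition 2.6]{BHM} and \cite[Example 2.9]{chww-p}.
\end{ex}

\section{Graded cyclotomic spectra}\label{sec:graded}

An \emph{$M$-graded cyclotomic spectrum} $Z$ is a family $(Z_m)_{m\in M}$ of
spectra with $\T$-action, together with equivariant maps
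$\varphi_p:Z_m\to Z_{pm}^{tC_p}$ for all primes $p$; compare
\cite[Appendix A]{AMMN}. These form a lax equalizer. By
\cite[Proposition II.1.5]{NS}, they therefore form a stable $\infty$-category,
in which finite limits are computed weight by weight and
\begin{equation}\label{eq:map}
\map(Z,W)=\fib\Bigl(\prod_m\map_\T(Z_m,W_m)\to
\prod_m\prod_p\map_\T(Z_{m/p},W_m^{tC_p})\Bigr).
\end{equation}
The $(m,p)$ component of the map is
$\varphi_p\circ f_{m/p}-f_m^{tC_p}\circ\varphi_p$, and $Z_{m/p}=0$ if
$m/p\notin M$. The sum $\bigoplus_mZ_m$ is a cyclotomic spectrum, and is an
exact functor of $Z$. For $A=P/I$, the weights make $\cH(A)$, $\tH(A)$ and
$\cF(A)$ into graded cyclotomic spectra.

\begin{defn}
For a pointed $\T$-CW complex $Y$ and a spectrum $W$ with $\T$-action, let
\[
\Psi(Y,W)=\fib\Bigl(\map_\T(\Sigma^\infty Y,W)\to
\prod_p\map_\T(\Sigma^\infty Y^{C_p},W^{tC_p})\Bigr).
\]
The $p$th component restricts a map to $Y^{C_p}$ and composes with
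$W^{hC_p}\to W^{tC_p}$. We say that $Y$ has \emph{size $\le D$} if $\Psi(Y,W)$
is $(N-D+1)$-connective whenever $W$ is $N$-connective.
\end{defn}

The functor $\Psi(-,W)$ inverts finite equivalences and takes cofibration
sequences to fiber sequences. So if a subcomplex of $Y$ and the quotient by it
have size $\le D$, then so does $Y$.

\begin{lem}\label{lem:cell}
For $k\ge1$ and $j\ge0$, the space $(\T/C_k)_+\wedge S^j$ has size $\le j+1$.
\end{lem}

\begin{proof}
Its value under $\Psi(-,W)$ is the $j$-fold desuspension of the fiber of
\[
W^{hC_k}\to\prod_{p\mid k}(W^{tC_p})^{h(C_k/C_p)}.
\]
This map factors through $W^{tC_k}$, and we claim that $W^{tC_k}$ maps to the
product by an equivalence when $W$ is bounded below. Both sides commute with the
limit of the Postnikov tower \cite[Lemma I.2.6]{NS}, so we may assume that $W$
has a single homotopy group. Then $W^{tC_k}$ is the product of its $p$-primary
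parts $(W^{tC_{p^v}})^{h(C_k/C_{p^v})}$, where $p^v$ exactly divides $k$. The
claim now follows from the equivalence
$W^{tC_{p^v}}\simeq(W^{tC_p})^{h(C_{p^v}/C_p)}$ of \cite[Lemma II.4.1]{NS}. Thus
the fiber is $W_{hC_k}$, which is as connective as $W$.
\end{proof}

If $\T$ acts by translations on a torus $T$ of dimension $s$, through a
nontrivial homomorphism, then $T\cong\T/C_k\times(S^1)^{s-1}$ with trivial
action on the second factor. By Lemma \ref{lem:cell}, $T_+\wedge S^j$ then has
size $\le s+j$.

\begin{prop}\label{prop:size}
Let $A=P/I$ and $m\in\sigma_+$. Then $\tY_m(A)$ has size $\le r+d$, and $Y_m(A)$
has size $\le\lfloor\ell(m)\rfloor+r$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:tY}, Example \ref{ex:torus} and the
preceding remark.

For the second, filter $\Ncy(A)$ by the number $j$ of entries which are not
units. This is a filtration by cyclic subsets, and in weight $m$ only the values
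$1\le j\le\ell(m)$ occur. Choose a set $\Theta$ of representatives for the
$U$-orbits on $P\setminus(I\cup U)$. Let $A'$ be the monoid consisting of
$\Theta$, an identity and a basepoint, in which the product of any two elements
of $\Theta$ is the basepoint. In the associated graded cyclic set, a face map
which multiplies two non-units gives the basepoint. Since $U$ acts freely on
$P\setminus(I\cup U)$, the associated graded is therefore
$\Ncy(U)_+\wedge\Ncy(A')$.

The space $|\Ncy(A')|$ is a wedge of spaces $K_\omega$ indexed by the cyclic
words $\omega$ in $\Theta$. If $\omega$ has length $j\ge1$ and symmetry group
$C_e$, then
\[
K_\omega\cong\T_+\wedge_{C_e}(\Delta^{j-1}/\partial\Delta^{j-1});
\]
compare \cite[\S7]{HM}. So $K_\omega$ is built from finitely many cells
$\T/C_k\times D^i$ with $i<j$.

Only finitely many elements of $\Theta$ have level $\le\ell(m)$. Hence the $j$th
layer of $Y_m(A)$ is a finite wedge of spaces $|\Ncy(U,u)|_+\wedge K_\omega$. By
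Example \ref{ex:torus}, each of these is built, up to finite equivalence, from
spaces $T_+\wedge S^i$ with $i<j$, where $T=(U\otimes\R/\Z)\times\T/C_k$. This
is a torus of dimension $r+1$ with a nontrivial translation action. So the layer
has size $\le r+j$.
\end{proof}

For $m\in\sigma_+$ we set
\[
D(m)=\max\{\lfloor\ell(m)\rfloor+r,\ r+d-1\}.
\]

\begin{prop}\label{prop:obstruction}
Let $A=P/I$, and let $W$ be an $M$-graded cyclotomic spectrum such that $W_m$ is
$D(m)$-connective for every $m\in\sigma_+$. Then $\pi_0\map(\cF(A),W)=0$.
\end{prop}

\begin{proof}
Put $Z=\cF(A)$. By Lemma \ref{lem:support}, only the $m\in\sigma_+$ contribute
to the two products in \eqref{eq:map}. Call the largest integer dividing $m$ in
$M$ its \emph{index}. Restricting both products to the $m$ of index $\le k$
gives a spectrum $E_k$. These form a tower with $E_0=0$ and limit $\map(Z,W)$.
The fiber of $E_k\to E_{k-1}$ is the product, over the $m\in\sigma_+$ of index
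$k$, of the spectra
\[
\Lambda_m(Z)=\fib\Bigl(\map_\T(Z_m,W_m)\to
\prod_p\map_\T(Z_{m/p},W_m^{tC_p})\Bigr),
\]
where the map sends $f$ to $(-f^{tC_p}\circ\varphi_p)_p$.

The functor $\Lambda_m$ is exact. Its values on $\cH(A)$ and $\tH(A)$ are
$\Psi(Y_m,W_m)$ and $\Psi(\tY_m,W_m)$, so there is a fiber sequence
\[
\Psi(Y_m,W_m)\to\Lambda_m(Z)\to\Sigma\Psi(\tY_m,W_m).
\]
The outer terms are $1$-connective by Proposition \ref{prop:size}. Hence every
$E_k$ is $1$-connective and every map $\pi_1E_k\to\pi_1E_{k-1}$ is onto. The
Milnor sequence now gives $\pi_0\lim E_k=0$.
\end{proof}

\section{Local cohomology}\label{sec:local}

In this section $A=P/I$ with $d\ge1$, and $x$ is the closed point of $\MSpec A$.
We estimate the connectivity of $\Gamma_x\cF$, beginning with the contribution
of $\tH$.

\begin{lem}\label{lem:tH}
If $m\in\sigma_+$ then $(\Gamma_x\tH)_m=0$.
\end{lem}

\begin{proof}
Let $F=F(m)$. For a face $G$, let $H$ be the smallest face containing $F$ and
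$G$. By \eqref{eq:tY}, $\tY_m(A_G)$ is $|\Ncy(M_H,m)|_+$ if $H$ misses $I$ and
$m\in M_H$, and is a point otherwise. Thus $\tY_m(A_G)\to\tY_m(A_H)$ is an
isomorphism for every $G$. In other words, the sheaf $\tH_m$ is the direct image
of its restriction to the (possibly empty) open set $\MSpec A_F$. This set does
not contain $x$, because $F\ne G_0$. So $\tH_m$ has the same sections over $V_x$
and over $V_x\setminus\{x\}$.
\end{proof}

Fix a field $k$, and put $S=k[A]$ and $S_0=S/\fm=k[U]$. All modules are
$M$-graded. Every graded $S_0$-module is free, and $\fm$ is the only maximal
graded ideal of $S$. The open sets where the $e_j$ are invertible cover
$V_x\setminus\{x\}$, so
\begin{equation}\label{eq:cech}
R\Gamma_\fm S\simeq\fib\Bigl(S\to\lim_{G\ne G_0}k[A_G]\Bigr).
\end{equation}
A chain of faces other than $G_0$ has at most $d$ members. Hence $H^j_\fm(S)=0$
for $j>d$.

\begin{lem}\label{lem:tor}
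The module $\Tor_i^S(S_0,S_0)$ is concentrated in levels $\le\rho i$.
\end{lem}

\begin{proof}
Let $E$ be the Koszul complex of $S$ on $e_1,\dots,e_s$. The generators of $E_i$
have level $\le iw$. The homology of $E$ is finitely generated and killed by a
power of $\fm$, so $E\simeq E\otimes_SR\Gamma_\fm S$. Thus $H_q(E)$ is built
from subquotients of the modules $E_i\otimes_SH_\fm^{i-q}(S)$ with $i\le q+d$.
It is therefore concentrated in levels at most
\[
(q+d)w+a\le\rho(q+1).
\]

Let $E'$ be the fiber of $E\to S_0$. It is connective, and $H_q(E')$ is a
submodule of $H_q(E)$. So $H_q(E')$ has a finite filtration by copies of $S_0$
placed in levels $\le\rho(q+1)$. Consider the exact sequence
\[
H_i(E\otimes_SS_0)\to\Tor_i^S(S_0,S_0)\to H_{i-1}(E'\otimes^L_SS_0).
\]
The first term lies in levels $\le iw\le\rho i$. The last is built from
subquotients of the modules $\Tor^S_{i-1-q}(H_q(E'),S_0)$ with $q\ge0$. By
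induction on $i$, these lie in levels $\le\rho(q+1)+\rho(i-1-q)=\rho i$.
\end{proof}

\begin{prop}\label{prop:conn}
If $m\in\sigma_+$ and $\ell(m)>\rho(N+d-1)+a$, then $(\Gamma_x\cF)_m$ is
$N$-connective.
\end{prop}

\begin{proof}
By Lemma \ref{lem:tH} we may replace $\cF$ by $\cH$. The homology of $\cH(A_G)$
is the Hochschild homology of $\Z[A_G]$. In each degree this is a finitely
generated graded $\Z[A_G]$-module, so it is a finitely generated group in each
weight. Thus $(\Gamma_x\cH)_m$ is bounded below with finitely generated homology
groups. By the Hurewicz theorem, it suffices to show that its homology with
coefficients in any field $k$ vanishes in degrees $q<N$.

Let $Q=S\otimes^L_{S\otimes S}S$ be the Hochschild complex of $S$. Hochschild
homology commutes with localization, so \eqref{eq:cech} identifies the
$k$-chains on $\Gamma_x\cH$ with $Q\otimes^L_SR\Gamma_\fm S$. We have
\[
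S_0\otimes_S^LQ\simeq S_0\otimes^L_{S_0\otimes S_0}(S_0\otimes^L_SS_0).
\]
Since $S_0$ lies in level $0$, Lemma \ref{lem:tor} shows that
$H_i(S_0\otimes^L_SQ)$ lies in levels $\le\rho i$. The complex $Q$ is connective
with finitely generated homology modules, so we may replace it by a minimal
graded free resolution. The generators of $Q_i$ then have level $\le\rho i$.

Now $H_q(Q\otimes_SR\Gamma_\fm S)$ is built from subquotients of the modules
$Q_i\otimes_SH^{i-q}_\fm(S)$ with $i\le q+d$. It therefore lies in levels
$\le\rho(q+d)+a$. For $q<N$ this is less than $\ell(m)$.
\end{proof}

\section{The Vanishing theorem}\label{sec:vanish}

We first treat monoid schemes with a lattice presentation. It is convenient to
allow endomorphisms which are a little more general than dilations.

\begin{prop}\label{prop:expand}
Let $X$ have a lattice presentation, and let $\phi$ be an injective endomorphism
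of $M$ which maps each $P_x$ and each $I_x$ into itself. Suppose that for some
$c>\kappa(X)$ we have $\ell_x(\phi m)\ge c\,\ell_x(m)$ for all $x\in X$ and
$m\in P_x$. Then $\phi$ induces a null map of cyclotomic spectra
$\cF(X)\to\cF(X)$.
\end{prop}

\begin{proof}
For a graded cyclotomic spectrum $W$, define $\phi^*W$ by
$(\phi^*W)_m=W_{\phi m}$. Then $\phi$ induces a map $\cF\to\phi^*\cF$ of sheaves
of graded cyclotomic spectra. The endomorphism of $\cF(X)$ is obtained from this
map by taking global sections, summing over the weights, and composing with the
natural map $\bigoplus_m\cF(X)_{\phi m}\to\bigoplus_m\cF(X)_m$. So by Lemma
\ref{lem:glue}(1) it suffices to show that
\[
\pi_0\map(\cF(\cA_x),\phi^*\Gamma_x\cF)=0\qquad\text{for all }x\in X.
\]

Fix $x$ and use the notation of Section \ref{sec:monoids} for $A=\cA_x$. If
$d=0$ then $\cF(A)=0$ by Lemma \ref{lem:support}. Otherwise let $m\in\sigma_+$
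and put $t=\ell(m)\ge1$. Since $r+d\le n$ and $n\ge2$,
\[
D(m)+d-1\le\max\{t+n-1,\ 2n-2\}\le(2n-2)t.
\]
Consequently $\phi m\in\sigma_+$ and
\[
\ell(\phi m)\ge ct>(2n-2)\rho t+at\ge\rho\,(D(m)+d-1)+a.
\]
By Proposition \ref{prop:conn}, $(\Gamma_x\cF)_{\phi m}$ is $D(m)$-connective.
Proposition \ref{prop:obstruction} now applies.
\end{proof}

\begin{thm}[Vanishing theorem]\label{thm:vanish}
For each $X\in\cM$ there is an integer $c(X)$ such that $\theta_c$ is a null
endomorphism of the cyclotomic spectrum $\cF(X)$ for all $c\ge c(X)$. If $X$ has
a lattice presentation, this holds for all $c>\kappa(X)$.
\end{thm}

\begin{proof}
The second assertion is Proposition \ref{prop:expand} with $\phi=c$.

In general, consider the sheaf $\cG$ on $X$ with stalks
$\cF(\cA_x\wedge\cA_x)$. If $\cA_x=P/I$, then $\cA_x\wedge\cA_x$ is a quotient
of $P\times P\subset M\oplus M$. The endomorphism $\theta_s\wedge\theta_t$ is
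induced by $\phi(m,m')=(sm,tm')$. At each point of $\MSpec(\cA_x\wedge\cA_x)$
the cone is a product, so $\phi$ multiplies levels in it by at least
$\min\{s,t\}$. By Proposition \ref{prop:expand} there is an integer $b\ge1$ such
that $\theta_s\wedge\theta_t$ is null on every stalk of $\cG$ whenever
$s,t\ge b$.

Let $k=\dim X$. By Lemma \ref{lem:glue}(2), $\theta_s\wedge\theta_t$ is null on
$\cG(X)$ whenever
\[
s=b^ku,\qquad t=(b+1)^kv,\qquad u,v\ge b.
\]
Now $\theta_{s+t}$ is the composite of the natural homomorphisms
\[
A\xrightarrow{\ \mathrm{diag}\ }A\wedge A
\xrightarrow{\ \theta_s\wedge\theta_t\ }A\wedge A
\xrightarrow{\ \mathrm{mult}\ }A,
\]
so it is null on $\cF(X)$ for such $s$ and $t$. Since $b^k$ and $(b+1)^k$ are
coprime, every sufficiently large integer has the form $s+t$.
\end{proof}

\section{Descent and topological cyclic homology}\label{sec:descent}

Let $R$ be an associative unital ring. For a functor $E$ from rings to spectra
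and $X\in\cM$, we put $E(X_R)=\lim_{x\in X}E(R[\cA_x])$. If $R$ is commutative
and $E$ is $K$ or $KH$, Zariski descent shows that this is the usual value on
the scheme $X_R$. We write $\bH_\cdh$ for fibrant replacement in the $cdh$
topology on $\cM$ \cite[\S5]{chww-p}. A presheaf satisfies $cdh$ descent exactly
when it takes the empty scheme to zero, and takes Zariski squares and abstract
blow-up squares to cartesian squares.

We shall use the following results.
\begin{enumerate}
\item[(A)] Every $cdh$ cover in $\cM$ has a refinement by smooth monoid schemes
\cite[Theorem 11.1]{chww-monoid}. So a map of presheaves which is an equivalence
on smooth $X$ becomes an equivalence after applying $\bH_\cdh$.
\item[(B)] The presheaf of spectra $X\mapsto\tH(X)$ satisfies $cdh$ descent, and
$\cF(X)=0$ for smooth $X$ \cite[Theorem 6.2 and Proposition 3.2]{chww-p}.
\item[(C)] There is a natural equivalence $THH(R[A])\simeq THH(R)\otimes\cH(A)$
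of cyclotomic spectra \cite[Theorem 7.1]{HM}; see also \cite[\S IV.3]{NS} and
\cite{Speirs}.
\item[(D)] A localizing invariant $E$ is \emph{truncating} if
$E(B)\simeq E(\pi_0B)$ for all connective ring spectra $B$. Truncating
invariants satisfy $cdh$ descent on quasi-compact quasi-separated schemes
\cite[Theorem E]{LT}. The fiber $K^{\mathrm{inf}}$ of $K\to TC$ is truncating
\cite{DGM}, and so is $KH$ on $\Z$-algebras \cite[\S3]{LT}.
\end{enumerate}

\begin{lem}\label{lem:trunc}
If $E$ is $K^{\mathrm{inf}}$ or $KH$, then $X\mapsto E(X_R)$ satisfies $cdh$
descent on $\cM$.
\end{lem}

\begin{proof}
Put $E_R(\mathcal C)=E(\mathcal C\otimes\Perf R)$, where the tensor product is
over the sphere. This localizing invariant takes the value
$E(\pi_0B\otimes_\Z R)$ on a connective ring spectrum $B$, so it is truncating.
By Zariski descent, $E_R(X_\Z)\simeq E(X_R)$. In view of (D), it remains to
check that $X\mapsto X_\Z$ preserves Zariski squares and abstract blow-up
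squares.

Realization preserves pullbacks, open covers, and equivariant closed immersions
with their complements \cite[\S5]{chww-monoid}. Properness of monoid schemes is
defined by the valuative criterion \cite[Definition 8.4]{chww-monoid}. If $V$ is
a valuation ring or a field, then $(V,\cdot)$ is a valuation monoid, and
$X_\Z(V)$ is the set of maps $\MSpec(V,\cdot)\to X$. So the realization of a
proper map satisfies the valuative criterion, and is proper.
\end{proof}

\begin{thm}\label{thm:formula}
For every ring $R$ there is an equivalence, natural in $X\in\cM$,
\[
\fib\bigl(K(X_R)\to\bH_\cdh(X,K(-_R))\bigr)\simeq
TC\bigl(THH(R)\otimes\cF(X)\bigr).
\]
If $R$ is $K$-regular, the left side is $\cN(X_R)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:trunc} for $K^{\mathrm{inf}}$, the left side is unchanged if
$K$ is replaced by $TC$. The functor $\Phi=TC(THH(R)\otimes-)$ on cyclotomic
spectra is exact, so (C) gives $TC(X_R)\simeq\Phi(\cH(X))$. A square of
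cyclotomic spectra is cartesian if the underlying square of spectra is. So by
(B), $\Phi(\tH(-))$ satisfies $cdh$ descent and agrees with $\Phi(\cH(-))$ on
smooth $X$. By (A) it is $\bH_\cdh(-,TC(-_R))$. The fiber in question is
therefore $\Phi(\cF(X))$.

If $R$ is $K$-regular, the Fundamental Theorem of $K$-theory shows that all
polynomial and Laurent polynomial rings over $R$ are $K$-regular. Hence
$K(X_R)\simeq KH(X_R)$ for smooth $X$. By (A) and Lemma \ref{lem:trunc},
$\bH_\cdh(X,K(-_R))\simeq KH(X_R)$ for all $X$.
\end{proof}

\begin{rem}\label{rem:positive}
Let $P$ be a positive affine monoid, $X$ its monoid scheme, and $R$ a
$K$-regular ring. The ring $R[P]$ has an $\N$-grading with $R$ in degree $0$, so
$KH(R[P])\simeq KH(R)\simeq K(R)$. Thus $K(R[P])\simeq K(R)\oplus\cN(X_R)$,
compatibly with dilations, and $\tK_*(R[P])=\pi_*\cN(X_R)$.
\end{rem}

\section{Dilations in characteristic $0$}\label{sec:zero}

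In this section $P$ is a positive affine monoid with group $M$, and
$\ell:M\to\Z$ is positive on $P\setminus\{0\}$. Homology has rational
coefficients. We discard disjoint basepoints, so that for $m\in P_\sn$ we have a
pair of spaces
\[
Y_m=|\Ncy(P,m)|\ \subset\ \tY_m=|\Ncy(M_{F(m)},m)|.
\]
Dropping the zeroth entry of a simplex identifies $\tY_m$ with the classifying
space $BM_{F(m)}$. We set
\[
L_q=\bigoplus_{0\ne m\in P_\sn}H_q(\tY_m,Y_m)=\pi_{q-1}\cF(P)\otimes\Q.
\]

\subsection{The nil-groups}
Adding $b\in P$ to the zeroth entry of a simplex makes $L_q$ a graded
$\Q[P]$-module. The dilation $\theta_c$ multiplies weights by $c$ and satisfies
$\theta_c(t^bx)=t^{cb}\theta_c(x)$.

Let $u\in H^1(\tY_m)$ be the class of the cocycle $(a_0,a_1)\mapsto\ell(a_1)$,
and let $\iota:L_q\to L_{q-1}$ be cap product with $u$. Then $\iota^2=0$,
$\iota$ is $\Q[P]$-linear, and $\iota\theta_c=c\,\theta_c\iota$. Hence
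\[
N_q=\ker(\iota:L_q\to L_{q-1})
\]
is a graded submodule of $L_q$ which is preserved by all dilations.

The $\T$-action defines Connes' operator $B:L_q\to L_{q+1}$. It satisfies
$B^2=0$ and commutes with dilations. An orbit in $\tY_m$ is represented by the
$1$-simplex $(0,m)$. So the action map pulls $u$ back to $u+\ell(m)\tau$, where
$\tau$ generates $H^1(\T;\Z)$. With the usual sign conventions, this gives the
Cartan formula
\begin{equation}\label{eq:cartan}
\iota B+B\iota=\ell(m)\qquad\text{in weight }m.
\end{equation}
Since $\ell(m)\ne0$, it follows that $L_q=N_q\oplus BN_{q-1}$.

\begin{prop}\label{prop:rational}
For every $K$-regular $\Q$-algebra $R$ there are isomorphisms
\[
\tK_i(R[P])\cong\bigoplus_{j+q=i}HH_j(R/\Q)\otimes_\Q N_q,
\]
under which $\theta_c$ acts as $1\otimes\theta_c$.
\end{prop}

\begin{proof}
The spectrum $\cV=THH(R)\otimes\cF(P)$ is rational and bounded below, so
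$\cV^{tC_p}=0$ and $TC(\cV)=\cV^{h\T}$. By Theorem \ref{thm:formula} and Remark
\ref{rem:positive}, $\tK_i(R[P])=\pi_i\cV^{h\T}$. We have
\[
\pi_{i-1}\cV=\bigoplus_{j+q=i}HH_j(R/\Q)\otimes L_q.
\]
Connes' operator on $\pi_*\cV$ is $B\otimes1+1\otimes B$, and $B\otimes1$
anticommutes with $1\otimes\iota$. So \eqref{eq:cartan} holds on $\pi_*\cV$, and
$(\pi_*\cV,B)$ is acyclic.

The differential $d_2$ in the homotopy fixed point spectral sequence is given by
$B$. The $E_3$ page is therefore concentrated in filtration $0$, and the edge
map identifies $\pi_i\cV^{h\T}$ with $\ker B\subset\pi_i\cV$. By
\eqref{eq:cartan}, $B$ maps $\ker(1\otimes\iota)\subset\pi_{i-1}\cV$
isomorphically onto this group. Both identifications commute with $\theta_c$.
\end{proof}

\begin{lem}\label{lem:thin}
The $\Q[P]$-module $L_q$ is finitely generated. If $F$ is a nonzero face and
$b\in P$ lies in its relative interior, then $L_q$ vanishes in all weights in
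$kb+F$ for $k\gg0$.
\end{lem}

\begin{proof}
The module $\bigoplus_mH_q(Y_m)=HH_q(\Q[P])$ is finitely generated. So is
$\bigoplus_mH_q(\tY_m)$, since it is a submodule of
$\Q[P_\sn]\otimes\Lambda^qM$ and $\Q[P_\sn]$ is finite over $\Q[P]$. The first
assertion follows from the exact sequence of a pair.

The part of $L_q$ with weights in $F$ is the corresponding module for $P\cap F$.
So for the second assertion we may assume that $F$ is the whole cone. Consider
the maps
\[
\bigoplus_mH_*(Y_m)\to\bigoplus_mH_*(\tY_m)\to HH_*(\Q[M]).
\]
The second is injective, and the composite becomes an isomorphism when $t^b$ is
inverted. Hence $L_q[t^{-b}]=0$.

It follows that $L_q$ has a finite filtration whose quotients are modules
$\Q[P\cap G]$, shifted by weights $v$, with $G$ a proper face. For each quotient
choose a linear form $\lambda\ge0$ on $F$ which vanishes on $G$ and has
$\lambda(b)>0$. Then $v+G$ is disjoint from $kb+F$ as soon as
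$k\lambda(b)>\lambda(v)$.
\end{proof}

\begin{thm}\label{thm:Gub}
The conclusions of Theorem \ref{intro:Gub} hold for every commutative
$K$-regular $\Q$-algebra $R$.
\end{thm}

\begin{proof}
Each $HH_j(R/\Q)$ is an $R$-module and each $N_q$ is a graded $\Q[P]$-module. So
Proposition \ref{prop:rational} makes $\tK_i(R[P])$ a graded $R[P]$-module, for
which (b) and (c) hold. Only $N_0,\dots,N_i$ occur, and Lemma \ref{lem:thin}
shows that these are finitely generated and gives (a). This also proves the
first part of (d). If $R$ is a number field, then $HH_*(R/\Q)=R$ and
$\tK_i(R[P])=R\otimes N_i$ is finitely generated.
\end{proof}

\subsection{The best bound}
Now assume that $P$ is normal. The upper bound rests on the following lemma.

\begin{lem}\label{lem:annihilate}
Let $m\in P$ be nonzero, let $e_1,\dots,e_s\in P\cap F(m)$ be a basis of the
span of $F(m)$, and put $e=e_1+\dots+e_s$. Then $t^e$ annihilates
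$H_*(\tY_m,Y_m)$.
\end{lem}

\begin{proof}
Replacing $P$ by $P\cap F(m)$, we may assume that $M_{F(m)}=M$. Order $M_\R$ by
declaring $x\le y$ if $y-x\in\R_+P$. Let $Z_m$ be the simplicial complex whose
simplices are the chains $x_0<\dots<x_q$ in $M$ with $x_q-x_0\le m$. The group
$M$ acts freely on $Z_m$. Since $P$ is normal, taking successive differences
identifies $Z_m/M$ with $Y_m$. Thus $Z_m$ is the preimage of $Y_m$ in the
contractible universal cover of $\tY_m=BM$, and $H_{*+1}(\tY_m,Y_m)$ is the
hyperhomology of $M$ with coefficients in the reduced chains of $Z_m$.
Multiplication by $t^e$ is induced by the inclusion $Z_m\subset Z_{m+e}$.

Let $M'\subset M$ be the subgroup generated by the $e_i$. It has finite index,
so the rational hyperhomology of $M'$ maps onto that of $M$. It is therefore
enough to show that the inclusion is $M'$-equivariantly homotopic to a map which
factors through the contractible space $M_\R$.

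Let $f:Z_m\to M_\R$ be the map which is the identity on vertices and linear on
simplices. Use the $e_i$ as coordinates on $M_\R$. The standard triangulation of
the unit cubes of $M'$, by increasing chains of vertices, identifies $M_\R$ with
a subcomplex of $Z_e$. Choose $0<\epsilon<1$ with $\epsilon\lambda(e)<1$ for the
primitive linear form $\lambda$ of each facet. Define $\beta:\R\to\R$ to be $0$
on $[0,1-\epsilon]$, linear on $[1-\epsilon,1]$, and to satisfy
$\beta(t+1)=\beta(t)+1$. Applying $\beta$ to each coordinate gives an
$M'$-equivariant map $g:M_\R\to M_\R\subset Z_e$.

Every vertex $v$ of the smallest simplex containing $g(x)$ satisfies
$x-e\le v\le x+\epsilon e$. If $x$ lies in the convex hull of a chain
$x_0<\dots<x_q$ in $M$, it follows that $x_0-e\le v\le x_q+\epsilon e$. The
facet forms are integral on $M$, so in fact $v\le x_q$.

Hence $gf$ and the inclusion both carry this simplex into the order complex of
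the interval $[x_0-e,x_q]$ of $M$. That complex is a cone, and it is contained
in $Z_{m+e}$. These subcomplexes are compatible with faces and with the free
action of $M'$. We can therefore construct the required homotopy by induction
over the orbits of simplices.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $P$ be normal and let $R\ne0$ be a commutative $K$-regular $\Q$-algebra.
Then $\theta_c$ is zero on $\tK_*(R[P])$ if $c>h(P)$, and is nonzero if
$c<h(P)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:rational} and the decomposition
$L_q=N_q\oplus BN_{q-1}$, the map $\theta_c$ vanishes on $\tK_*(R[P])$ if and
only if it vanishes on $L_*$.

Suppose that $c>h(P)$, and let $m\in P$ be nonzero. In the proof of
\cite[Theorem 3.6]{chww-p} it is shown, using edgewise subdivision, that
$\theta_c:Y_m\to Y_{cm}$ is homotopic to multiplication by $t^{(c-1)m}$ followed
by a self-map of $Y_{cm}$. The homotopy and the self-map are natural in the
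monoid, so the same holds for the pair $(\tY_m,Y_m)$. By the definition of
$h(P)$, we have $(c-1)m-e\in P$ for some $e$ as in Lemma \ref{lem:annihilate}.
So $\theta_c$ is zero on $H_*(\tY_m,Y_m)$.

Conversely, suppose that $\theta_c$ vanishes on $L_*$. Let $m\in P$ be nonzero
and put $s=\dim F(m)$. The map $\theta_c:H_s(\tY_m)\to H_s(\tY_{cm})$ is
multiplication by $c^s$ on the line $\Lambda^sM_{F(m)}\otimes\Q$. So
$H_s(\tY_{cm})\to H_s(\tY_{cm},Y_{cm})$ is zero, and
$H_s(Y_{cm})\to H_s(\tY_{cm})$ is onto. The cocycle
$(a_0,\dots,a_s)\mapsto a_1\wedge\dots\wedge a_s$ is nonzero on $H_s(\tY_{cm})$,
and therefore on some simplex of $Y_{cm}$. That simplex expresses $cm$ as
$a_0+\dots+a_s$ with $a_1,\dots,a_s$ linearly independent. Hence $c\ge h(P)$.
\end{proof}

\section{The Uniform Dilation theorem}\label{sec:main}

We can now prove Theorem \ref{intro:main}, together with a version for arbitrary
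rings.

\begin{thm}\label{thm:main}
Let $X\in\cM$, let $c(X)$ be as in Theorem \ref{thm:vanish}, and let
$c\ge c(X)$. For every ring $R$, the dilation $\theta_c$ is null-homotopic on
the fiber of
\[
K(X_R)\to\bH_\cdh(X,K(-_R)).
\]
If $R$ is $K$-regular, then $\theta_c$ is null-homotopic on $\cN(X_R)$. For the
toric scheme of a fan $\Delta$ in $\R^n$, these statements hold for all
$c>2n(n-1)w(\Delta)$.
\end{thm}

\begin{proof}
The dilation is a morphism in $\cM$. By the naturality in Theorem
\ref{thm:formula}, its effect on the fiber is obtained by applying the exact
functor $TC(THH(R)\otimes-)$ to $\theta_c:\cF(X)\to\cF(X)$. That map is null by
Theorem \ref{thm:vanish}. The toric bound follows from Example \ref{ex:toric} if
$n\ge2$. If $n\le1$ then $X$ is smooth and $\cF(X)=0$.
\end{proof}

\begin{ex}\label{ex:AN}
For $N\ge2$, let $P\subset\Q^2$ be generated by $x=(1,0)$, $y=(0,1)$ and
$z=(1/N,1/N)$. It is normal, and defines the surface $xy=z^N$. The linear form
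with $\ell(z)=1$ and $\ell(x)=\ell(y)=N/2$ shows that $w(\Delta)\le N/2$. So
every $c>2N$ annihilates $\tK_*(R[P])$, for all $K$-regular $R$. If $c<N$, the
only summands of $cz$ in $P$ are multiples of $z$. Hence $h(P)\ge N$, and by
Theorem \ref{thm:sharp} no $c<N$ annihilates $\tK_*(\Q[P])$. In particular the
bound cannot be made independent of the fan, even for surfaces.
\end{ex}

\begin{rem}
For a normal positive affine monoid $P$ of rank $n\ge2$, the best bound valid
for all $K$-regular rings lies between $h(P)$ and $2n(n-1)w(\Delta)+1$. We do
not know whether $c>h(P)$ suffices when $R$ does not contain $\Q$.
\end{rem}

Finally, we determine exactly which rings satisfy the affine Dilation theorem.
The transfer argument used for the converse is that of Farrell \cite{Farrell}.

\begin{cor}\label{cor:final}
The following conditions on a ring $R$ are equivalent.
\begin{enumerate}
\item $R$ is $K$-regular.
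\item For every positive affine monoid $P$ and all sufficiently large $c$, the
endomorphism $\theta_c$ of $K(R[P])$ is homotopic to the projection onto $K(R)$.
\item For every submonoid $P$ of a torsionfree abelian group with no nonzero
units, and every sequence of integers $c_j\ge2$, we have
$K_*(R)\cong\varinjlim_{\theta_{c_j}}K_*(R[P])$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} and Remark \ref{rem:positive} show that (1) implies (2).
Since $K$-theory commutes with filtered colimits and the products
$c_1\cdots c_j$ are unbounded, (2) implies (3).

Assume (3), let $P=\N^j$, and let $\xi$ lie in the kernel of
$K_*(R[P])\to K_*(R)$. The map $\theta_c$ makes $R[P]$ a free module over itself
with a central basis of $c^j$ monomials. So $\theta_c$ followed by the transfer
is multiplication by $c^j$. Applying (3) to the constant sequences $2,2,\dots$
and $3,3,\dots$, we see that $\xi$ is killed by a power of $2$ and by a power of
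$3$. Hence $\xi=0$, and $R$ is $K$-regular.
\end{proof}

\end{document}
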